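# Satisfiability in the Monodic μ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monodic fragments, in which temporal operators apply only to formulas with at most one free variable, are the main source of decidable first-order temporal logics. Decidability is known for LTL, for CTL\* with quantifiers on state formulas, and for fixpoints that recurse along time only.

We show that it fails for the μ-calculus. With one individual variable and no equality, satisfiability is undecidable and validity is not recursively enumerable, over both linear and branching time. The only obstacle is a least fixpoint that recurses through a universal quantifier. Without it, satisfiability is 2EXPTIME-complete. We also determine which alternation levels are decidable, for constant and for expanding domains.

The upper bounds come from a satisfiability game. Together with a new lower bound, the game shows that the standard decidable monodic fragments of first-order CTL\* are 3EXPTIME-complete.

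## 1. Introduction

First-order temporal logics describe systems in which an unbounded collection of individuals changes over time. Even very weak ones are undecidable. Hodkinson, Wolter and Zakharyaschev [HWZ00] found a general remedy, *monodicity*: a formula under a temporal operator may have only one free variable.

***Decidable monodic logics.*** Monodicity makes the monadic, two-variable and guarded fragments decidable over linear time [HWZ00] and over modal logics with transitive closure [WZ01]. The same holds for CTL\* if first-order quantifiers apply only to state formulas [HWZ02]. Franconi and Toman [FT11] obtained decidable extensions with fixpoints whose recursion runs along time.

The natural common generalisation allows a unary fixpoint variable $X(x)$ to occur under both temporal operators and quantifiers. To our knowledge its decidability has remained open, even with one variable. In that case the logic is the modal μ-calculus over products with S5.

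***Undecidable extensions.*** Known negative results for monodic temporal logics use equality or counting [DFL02, HK15, AHK+25], or quantifiers applied to path formulas [HWZ02]. The calculus studied here has none of these features. In particular, it cannot single out an individual.

***The approach.*** For undecidability we combine two opposite well-foundedness statements. A well-quasi-order argument shows that the individuals then eventually form finitely many linearly ordered classes. Counters can be stored as cuts in this order.

For decidability we use a game whose configurations contain exponentially many representatives of the individuals. Representatives have to be merged as time passes. The difficulty is to merge them without creating an infinite unfolding of a least fixpoint.

***Results.*** Call a formula *∀-safe* if no least fixpoint in it recurses through a universal quantifier. We obtain the following classification. The fragments are defined in Section 2.

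| Fragment | Constant domains | Expanding domains |
|---|---|---|
| $\mathsf L_\nu$ (greatest fixpoints only) | 2EXPTIME-complete | 2EXPTIME-complete |
| $\mathsf L_\mu$ (least fixpoints only) | undecidable | in 2EXPTIME |
| $\mathsf L_{\nu\mu}$ | undecidable | 2EXPTIME-complete |
| $\mathsf L_{\mu\nu}$ and above | undecidable | undecidable |
| ∀-safe, any alternation depth | 2EXPTIME-complete | 2EXPTIME-complete |

- The boundary of decidability is the same over linear time.
- The decidable cases stay decidable if every world must satisfy a given monadic, two-variable or guarded sentence without equality.
- The corresponding monodic fragments of CTL\* are 3EXPTIME-complete.

***Organisation.*** Section 2 defines the calculus. Section 3 introduces the games, Section 4 proves them correct, and Section 5 solves them. Section 6 proves undecidability and depends only on Section 2. Section 7 treats CTL\* and the lower complexity bounds. Sections 8 and 9 discuss earlier work and remaining questions.

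## 2. The Monodic μ-Calculus

A *structure* is a tuple $(W,R,(D_w)_{w\in W},\lambda)$. Every world $w\in W$ has an $R$-successor and a non-empty set $D_w$ of individuals, with $D_w\subseteq D_v$ whenever $wRv$. A *point* is a pair $(w,d)$ with $d\in D_w$. Its *colour* $\lambda(w,d)$ is the set of unary predicates that hold there.

This is the semantics of *expanding domains*. Domains are *constant* if all $D_w$ coincide. A structure is *linear* if $W=\mathbb N$ and $R$ is the successor relation.

We suppress the single individual variable and write
$$\varphi ::= \top\mid\bot\mid p\mid\neg p\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond\varphi\mid\Box\varphi\mid\exists\varphi\mid\forall\varphi\mid\mu X.\varphi\mid\nu X.\varphi .$$
The first four forms are *literals*. Formulas and fixpoint variables denote sets of points. At $(w,d)$, the modalities range over the points $(v,d)$ with $wRv$, and the quantifiers range over the points $(w,e)$. Negation is definable by duality. Put $\mathsf G\varphi=\nu Z.\varphi\wedge\Box Z$ and $\mathsf F\varphi=\mu Z.\varphi\vee\Box Z$.

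We represent a closed formula by a graph with node set $Q$, root $q_{\rm in}$ and priorities $\Omega:Q\to\mathbb N$. A node is one of the following:

- a literal, without successors;
- an $\wedge$- or $\vee$-node, with at least one successor;
- a $\Diamond$-, $\Box$-, $\exists$- or $\forall$-node $q$, with one successor $q^+$.

To obtain the graph from the syntax tree, turn binders and variables into unary $\vee$-nodes and link each variable to its binder. Choose priorities so that the largest one on a closed walk is odd iff the outermost binder on it is a $\mu$. Our upper bounds hold for arbitrary graphs of this kind, and the size of a formula is $|Q|$.

Truth is characterised by the usual *evaluation game* on positions $(w,d,q)$. Player 0 moves at $\vee,\Diamond,\exists$, and player 1 at $\wedge,\Box,\forall$. Player 0 wins if the play ends in a true literal, or if the largest priority seen infinitely often is even.

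**Definition 1.** The classes $\mathsf L_\nu,\mathsf L_\mu,\mathsf L_{\nu\mu},\mathsf L_{\mu\nu}$ consist of the formulas with priorities in $\{0\},\{1\},\{1,2\},\{0,1\}$ respectively. A formula is *∀-safe* if the largest priority on every closed walk through a $\forall$-node is even.

In a ∀-safe formula, every infinite path that visits $\forall$-nodes infinitely often satisfies the parity condition. To see this, take a sufficiently late and long segment between two visits to the same $\forall$-node.

**Lemma 2.** *A satisfiable formula without $\Diamond$ has a linear model, obtained by restricting any model to an infinite path from the given world.*

*Proof.* The restriction only removes options of player 1. ∎

Richer first-order parts are handled by constraints. Restrict colours to the predicates of the formula $\vartheta$ under consideration. A *constraint* is a family $\mathcal R$ of sets of colours. A structure *respects* $\mathcal R$ if $\{\lambda(w,d):d\in D_w\}\in\mathcal R$ for every $w$.

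Let $\gamma$ be a relational first-order sentence without equality. Let $\mathcal R_\gamma$ consist of the sets $H$ for which
$$\gamma_H=\gamma\wedge\bigwedge_{c\in H}\exists x\,c(x)\wedge\forall x\bigvee_{c\in H}c(x)$$
is satisfiable, where $c(x)$ says that $x$ has colour $c$.

**Lemma 3.** *The formula $\vartheta$ has a model in which every world expands to a model of $\gamma$ iff it has a model respecting $\mathcal R_\gamma$.*

*Proof.* The forward direction is immediate. Conversely, replace each $D_w$ by $D_w\times\kappa$, where $\kappa$ is an infinite cardinal at least as large as all domains. This preserves $\vartheta$. If $H$ is the set of colours at $w$, each of them now occurs there exactly $\kappa$ times.

Take a countable model of $\gamma_H$ and replace each element by $\kappa$ indistinguishable copies. This preserves $\gamma_H$, which has no equality. Transfer its relations to $w$ along a colour-preserving bijection. ∎

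Finally we recall signatures. Let $S$ be the set of tuples of ordinals below a sufficiently large bound, indexed by the odd priorities in decreasing order. Write $\alpha\prec_k\beta$ if, on the indices $\ge k$, the tuple $\alpha$ is lexicographically at most $\beta$, and strictly smaller when $k$ is odd. Then:

- **(S1)** $\prec_0$ is a well-order, written $\le$.
- **(S2)** $\alpha\prec_k\beta\prec_l\beta'$ implies $\alpha\prec_{\max(k,l)}\beta'$.
- **(S3)** If $\alpha_{j+1}\prec_{k_j}\alpha_j$ for all $j$, where the $k_j$ are priorities, then $\limsup k_j$ is even.

**Proposition 4** ([SE89, EJ91, Wal02]). *Let $\mathrm{Win}$ be the winning region of player 0 in an evaluation game. She has a positional strategy $\sigma$, and there is a map $\mathrm{sig}:\mathrm{Win}\to S$, such that every $\sigma$-conforming move $v\to v'$ with $v\in\mathrm{Win}$ satisfies $v'\in\mathrm{Win}$ and $\mathrm{sig}(v')\prec_{\Omega(v)}\mathrm{sig}(v)$.*

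## 3. Satisfiability Games

Fix a formula $\vartheta$ of size $n\ge2$, a constraint $\mathcal R$, and one of the two domain assumptions. We may assume that all priorities are at most $n$. Fix also a set of $2^{n(n+4)}$ *slots*, which will stand for individuals.

### 3.1. The Game Rules

**Definition 5.** A *configuration* consists of a non-empty set $I$ of slots, a colouring $c$ of $I$ with $c(I)\in\mathcal R$, a set of *claims* $(i,q)\in I\times Q$, and *inner edges* between claims. Every claim $(i,q)$ must meet the following condition.

| Node $q$ | Condition |
|---|---|
| literal | it is true in $c(i)$, and there is no outgoing edge |
| $\wedge$ | the edges lead to $(i,q')$ for all successors $q'$ |
| $\vee$ | there is one edge, to $(i,q')$ for some successor $q'$ |
| $\forall$ | the edges lead to $(j,q^+)$ for all $j\in I$ |
| $\exists$ | there is one edge, to $(j,q^+)$ for some $j\in I$ |
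| $\Diamond,\Box$ | there is no outgoing inner edge |

The game $\mathcal G_{\vartheta,\mathcal R}$ begins with player 0 choosing a configuration that contains a claim $(i,q_{\rm in})$. A round from a configuration $C$ with slots $I$ has these steps.

1. Player 1 chooses a *demand* $\delta$, which is a $\Diamond$-claim of $C$ or the symbol $*$.
2. Player 0 chooses a configuration $C'$, with slots $I'$, and a map $f:I\to I'$. Whenever $(i,q)$ is a $\Box$-claim of $C$ or equals $\delta$, the pair $(f(i),q^+)$ must be a claim of $C'$. An *outer edge* leads from the former claim to the latter.
3. For constant domains only, she also provides a map $g:I'\to I$. Whenever $(g(j),q)$ is a $\Box$-claim of $C$, the pair $(j,q^+)$ must be a claim of $C'$.

Thus $f$ gives each slot a future, and $g$ gives each new slot a past.

### 3.2. The Winning Conditions

A *thread* is an infinite path of inner and outer edges in a play. It may start anywhere and may stay inside one configuration. It is *good* if the largest priority occurring infinitely often on it is even, and *bad* otherwise. Player 0 loses if she cannot move. She wins an infinite play iff all its threads are good.

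**Example 6.** The formula $\forall\mathsf Fp\wedge\mathsf G(\exists\neg p\wedge\forall(\neg p\vee\Box p))$ requires infinitely many individuals when domains are constant. Player 0 nevertheless wins with two slots, coloured $\{p\}$ and $\emptyset$. She lets $f$ send both to the first slot, and lets $g$ be the identity. Taking $f$ to be the identity would produce a bad thread through $\mathsf Fp$.

**Theorem 7.** *Suppose that $\vartheta$ is ∀-safe, or that $\vartheta\in\mathsf L_{\nu\mu}$ and domains are expanding. Then $\vartheta$ has a model respecting $\mathcal R$ iff player 0 has a winning strategy in $\mathcal G_{\vartheta,\mathcal R}$.*

## 4. Correctness Proofs

We prove the two directions of Theorem 7 in turn.

### 4.1. Soundness

Fix a winning strategy for player 0. The worlds of the model are the sequences $(\delta_1,b_1)\dots(\delta_k,b_k)$, where $\delta_1,\dots,\delta_k$ are successive demands that can be made against this strategy and $b_j\in\{0,1\}$. Let $R$ be the child relation. Each world $w$ determines a configuration $C_w$ with slots $I_w$. Each world $v$ other than the root also determines the maps $f_v$ and, for constant domains, $g_v$ of the last round.

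The individuals are the pairs $d=(u,j)$ with $j\in I_u$. For expanding domains, $d\in D_w$ iff $u$ is a prefix of $w$. We assign a slot $r_d(w)\in I_w$ to each point. Put $r_d(u)=j$. For a child $v$ of a world $w$ with $d\in D_w$, put
$$r_d(w)=g_v(r_d(v))\ \text{ if $v$ is a prefix of $u$},\qquad r_d(v)=f_v(r_d(w))\ \text{ otherwise}.$$
The first case arises only for constant domains. Give $(w,d)$ the colour of $r_d(w)$. Since $r_{(w,j)}(w)=j$, the structure respects $\mathcal R$.

Call $(r_d(w),q)$ the *shadow* of the position $(w,d,q)$. Start the evaluation game at the root, with an individual whose shadow is the initial claim. Player 0 keeps the shadow a claim of $C_w$ as follows, where $d=(u,j)$.

- At an $\vee$-node she follows the inner edge.
- At an $\exists$-node whose inner edge leads to slot $j'$, she chooses the individual $(w,j')$.
- At a $\Diamond$-node with shadow $\delta$, she chooses a child $w(\delta,b)$ that is not a prefix of $u$. At least one of the two values of $b$ is suitable.

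These moves are shadowed by edges. So are the moves of player 1, except for $\Box$-moves to a prefix of $u$. Call those moves *exceptional*. They preserve the invariant by the condition on $g$. Hence every finite play ends in a true literal.

Suppose an infinite play has finitely many exceptional moves. Then a suffix of it is shadowed by a thread in a play conforming to the winning strategy, and this thread is good.

Suppose it has infinitely many exceptional moves. Then domains are constant, so $\vartheta$ is ∀-safe. A fixed individual permits only finitely many exceptional moves, and one chosen at an $\exists$-node permits no further ones. The play therefore contains infinitely many $\forall$-moves, and player 0 wins by ∀-safety. ∎

### 4.2. Completeness

Fix a model of $\vartheta$ respecting $\mathcal R$, and take $\mathrm{Win},\sigma,\mathrm{sig}$ from Proposition 4. Well-order the individuals. Well-order the pairs $(\alpha,d)$ of a signature and an individual lexicographically, comparing $\alpha$ first.

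**Profiles.** A *stage* is a pair $s=(w,\eta)$ of a world and a threshold $\eta\in S\cup\{\infty\}$. The *profile* $[\alpha,d]_s$ of $(\alpha,d)\in S\times D_w$ consists of:

1. the colour $\lambda(w,d)$;
2. the set $t=\{q:(w,d,q)\in\mathrm{Win}\}$;
3. the set $\{(q,k):q\in t,\ 0\le k\le n,\ \mathrm{sig}(w,d,q)\prec_k\alpha\}$;
4. the set $\{q\in t:\mathrm{sig}(w,d,q)<\eta\}$.

There are at most $2^{n(n+4)}$ possible profiles, so we identify them with slots. The *representative* $(\alpha_i,d_i)$ of a profile $i$ occurring at $s$ is the least pair with that profile. It depends on the stage.

The configuration $C_s$ has the profiles occurring at $s$ as its slots, with their colours. The pair $(i,q)$ is a claim iff its position $\mathrm{pos}(i,q)=(w,d_i,q)$ lies in $\mathrm{Win}$. For a claim $x$, abbreviate $\mathrm{sig}(\mathrm{pos}(x))$ to $\mathrm{sig}(x)$. Call $x$ *marked* if $\mathrm{sig}(x)<\eta$.

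Edges at $\vee$-claims follow $\sigma$. If $\sigma$ moves from the position of an $\exists$-claim to $v=(w,e,q^+)$, the edge leads to $y=(j,q^+)$ with $j=[\mathrm{sig}(v),e]_s$. The third component of $j$ contains $(q^+,0)$. By this and the minimality of representatives,
$$\mathrm{sig}(y)\le\alpha_j\le\mathrm{sig}(v).\tag{1}$$
The remaining edges are prescribed by Definition 5. All edges lead to claims, because $\sigma$-conforming moves stay in $\mathrm{Win}$.

**The strategy.** Player 0 begins with $C_{(w_0,\infty)}$, where $\vartheta$ holds at a point of $w_0$. Given a demand $\delta$ at stage $s=(w,\eta)$, she moves to the following stage $s'=(w',\eta')$.

- The world $w'$ is the one chosen by $\sigma$ at $\mathrm{pos}(\delta)$. If $\delta=*$, it is any successor of $w$.
- The threshold $\eta'$ is the largest signature of a marked claim of $C_s$. If no claim is marked, then $\eta'=\infty$ and the round is a *reset*.

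She plays $C_{s'}$ with $f(i)=[\alpha_i,d_i]_{s'}$. For constant domains, $g(j)$ is the profile at $s$ of the representative of $j$ at $s'$.

If $(i,q)$ is a $\Box$-claim, then $(w',d,q^+)\in\mathrm{Win}$ for every pair $(\alpha,d)$ of profile $i$. This gives the conditions on $f$ and $g$ for $\Box$-claims. The choice of $w'$ gives the condition for $\delta$. So the move is legal, and it has the following property.

> **(∗)** Consider an edge $(i,q)\to(j,q')$ where $q$ is not a quantifier node, and let $w'$ be the world of its target. The move from $\mathrm{pos}(i,q)$ to $v=(w',d_i,q')$ conforms to $\sigma$, and $j$ is the profile of $(\alpha_i,d_i)$ at the target stage. In particular $(\alpha_j,d_j)\le(\alpha_i,d_i)$.

It remains to show that all threads are good.

**The formula is ∀-safe.** Threads with infinitely many $\forall$-edges are good by ∀-safety.

On a thread with finitely many quantifier edges, the representatives are eventually constant by (∗). From then on its positions form a $\sigma$-conforming play, so the thread is good by (S3).

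Now consider a thread with finitely many $\forall$-edges and infinitely many $\exists$-edges. After the last $\forall$-edge, take a segment $x_0,\dots,x_r$ from the target of one $\exists$-edge to the source of the next. Let $\beta$ and $\beta'$ be the signatures of the positions chosen by $\sigma$ for these two edges. Write $x_h=(i_h,q_h)$, and put $k_0=0$ and $k_{h+1}=\max(k_h,\Omega(q_h))$. We show that
$$\mathrm{sig}(x_h)\prec_{k_h}\alpha_{i_h}\le\beta\qquad(0\le h\le r).$$

For $h=0$ this is (1). For the inductive step, let $v$ be the position in (∗). By (S2), $\mathrm{sig}(v)\prec_{k_{h+1}}\alpha_{i_h}$. Hence the profile $i_{h+1}$ contains $(q_{h+1},k_{h+1})$. Applied to its representative, this says $\mathrm{sig}(x_{h+1})\prec_{k_{h+1}}\alpha_{i_{h+1}}$. Moreover $\alpha_{i_{h+1}}\le\alpha_{i_h}$ by (∗).

Since $\beta'\prec_{\Omega(q_r)}\mathrm{sig}(x_r)$, we get $\beta'\prec_k\beta$, where $k$ is the largest priority on the segment. The thread is good by (S3).

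**The formula is in $\mathsf L_{\nu\mu}$.** Here signatures are single ordinals and $\prec_1$ is $<$. Suppose there is a bad thread. After removing a prefix, all its priorities are $1$.

Each of its inner edges strictly decreases the signature. For $\exists$-edges this uses (1), and the other inner edges are $\sigma$-conforming moves. So the thread has infinitely many outer edges, and its inner edges lead from marked claims to marked claims.

Its outer edges preserve marks as well. If $x$ is marked, the position $v$ in (∗) satisfies $\mathrm{sig}(v)<\mathrm{sig}(x)\le\eta'$. The fourth component of the target profile records this inequality.

Every round other than a reset lowers the threshold, so there are infinitely many resets. Directly after a reset all claims are marked. Thus the thread is eventually marked forever, which rules out further resets. This is a contradiction. ∎

## 5. A Decision Procedure

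We solve the game by attaching a deterministic automaton for its winning condition, as is done for propositional branching-time logics in [FLL13]. Two standard results are needed.

- A Büchi automaton with $m$ states can be converted into a deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities [Pit07].
- A parity game with $m$ positions and $k$ priorities can be solved in time $m^{O(k)}$ [Zie98].

**Theorem 8.** *Under the hypothesis of Theorem 7, and given $\mathcal R$ as a list, one can decide in time $2^{2^{O(n^2)}}$ whether $\vartheta$ has a model respecting $\mathcal R$. The same holds for linear models.*

*Proof.* Encode a play by the sequence of its triples $(C,\delta,f)$. There are $2^{2^{O(n^2)}}$ such triples. The following Büchi automaton accepts the plays with a bad thread.

The automaton first waits for an arbitrary time. It may enter an accepting sink if the current configuration has a closed walk of inner edges whose largest priority is odd. Alternatively, it guesses an odd $k$ and a claim. In each later round it follows a finite path of inner edges and then one outer edge, using no priority above $k$. It enters an accepting state when that path has met $k$.

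This automaton has $2^{O(n^2)}$ states. Determinise it, complement it, and take the product with the game. The result is an equivalent parity game with $2^{2^{O(n^2)}}$ positions and $2^{O(n^2)}$ priorities, which can be solved within the stated time.

For linear models, replace every $\Diamond$ by $\Box$ and use Lemma 2. Restriction to a path preserves the constraint. ∎

**Corollary 9.** *Under the same hypothesis, satisfiability remains decidable if every world must satisfy a given equality-free relational sentence $\gamma$ of the monadic, two-variable or guarded fragment.*

*Proof.* The sentences $\gamma_H$ lie in the same fragment, where quantification over a formula with one free variable counts as guarded. So $\mathcal R_\gamma$ is computable, and Lemma 3 applies. ∎

## 6. Undecidability of the Full Calculus

### 6.1. Enforcing a Finite Order

We use a predicate $\ell$, read as "alive". In a linear structure, let $A_t$ be the set of individuals alive at time $t$. For a literal $a$ with complement $\bar a$, define
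$$\mathrm{wf}_1(a)=\mu X.\ \neg\ell\vee\bigl(\Box X\wedge(\bar a\vee\forall(a\vee X))\bigr),\qquad \mathrm{wf}_2(a)=\mu X.\ \mathsf G\bigl(\bar a\vee\forall(a\vee X)\bigr).$$
Picture a token that travels through time on a living individual. It may jump from an individual satisfying $a$ to one satisfying $\bar a$. Both formulas forbid infinitely many jumps. The first also requires every carrier to die.

Pairs of ordinals below a fixed bound are well-quasi-ordered by the componentwise order. We use three standard consequences [GHK+20].

- Every set has finitely many minimal elements, and each member lies above one of them.
- Decreasing sequences of downward-closed sets stabilise.
- Every downward-closed set is a finite union of directed sets.

**Lemma 10.** *Consider a linear structure in which no individual ever changes its value of the predicate $b$. Assume one of the following.*

1. *$A_0\supseteq A_1\supseteq\cdots$, and $\mathrm{wf}_1(p)\wedge\mathrm{wf}_1(\neg p)$ holds at all points.*
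2. *$A_t=D_t$ for all $t$, and $\mathrm{wf}_2(p)\wedge\mathrm{wf}_2(\neg p)$ holds at all points.*

*Then there are a time $T$ and disjoint sets $K_1,\dots,K_m$ of individuals, with $b$ constant on each, such that for all $t\ge T$:*

- *the sets $K_k$ cover $A_t$, and each of them meets $A_t\cap A_{t+1}$;*
- *there is a cut $\theta_t\in\{0,\dots,m\}$ such that an individual in $K_k\cap A_t$ satisfies $p$ at time $t$ iff $k\le\theta_t$.*

*Proof.* Let $\rho_t(d)$ and $\bar\rho_t(d)$ be the least approximation stages at which $(t,d)$ enters the fixpoints for $p$ and for $\neg p$. Put $v_t(d)=(\rho_t(d),\bar\rho_t(d))$. Unfolding the formulas gives, for $d,e\in A_t$:

- **(R1)** $v_{t+1}(d)\le v_t(d)$.
- **(R2)** If $d$ satisfies $p$ at time $t$ and $e$ does not, then $\rho_t(d)>\rho_t(e)$ and $\bar\rho_t(d)<\bar\rho_t(e)$.

By (R2), *living individuals with comparable vectors at time $t$ agree on $p$ at time $t$*.

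*Step 1: finitely many classes.* We find a time $T$ and a finite partition such that, at each $t\ge T$, the living members of a class agree on $p$.

In case 1, let $E_t$ be the downward closure of $\{v_t(d):d\in A_t\}$. These sets decrease by (R1), so they are constant from some $T$ on. Write $E_T$ as a finite union of directed sets. Classify each $d\in A_T$ by the first of these sets that contains $v_T(d)$.

Let $d,d'\in A_t$ be in the same class, with $t\ge T$. Then $v_T(d)$ and $v_T(d')$ have a common upper bound in $E_T=E_t$. So both lie below $v_t(e)$ for some $e\in A_t$. By (R1), the same is true of $v_t(d)$ and $v_t(d')$. Hence $d$ and $d'$ both agree with $e$ on $p$ at time $t$.

In case 2, each sequence $v_t(d)$ reaches a final value $v(d)$. Choose individuals $e_1,\dots,e_r$ that realise the minimal final values, and a time $T$ by which they all exist and have reached these values. Classify $d$ by the first $j$ with $v(e_j)\le v(d)$. For $t\ge T$ and $d\in A_t$ we have $v_t(e_j)\le v(d)\le v_t(d)$. Hence $d$ agrees with $e_j$ on $p$.

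*Step 2: persistent classes.* Refine the partition by $b$. Discard the classes that meet only finitely many $A_t$. The sequence $(A_t)$ is monotone in both cases. So, after increasing $T$, the remaining classes cover $A_t$, and each meets $A_t\cap A_{t'}$, for all $t,t'\ge T$.

*Step 3: the order.* Say that $t\ge T$ *separates* $K$ from $K'$ if, at time $t$, the living members of $K$ satisfy $p$ and those of $K'$ do not. Write $K\Rightarrow K'$ if infinitely many times do so.

Suppose $\Rightarrow$ has a cycle. Then there are classes $K^0,K^1,\dots$ and times $t_0<t_1<\cdots$ such that $t_j$ separates $K^j$ from $K^{j+1}$. Choose $d_0\in K^0\cap A_{t_0}$ and $d_{j+1}\in K^{j+1}\cap A_{t_j}\cap A_{t_{j+1}}$. By (R2) and (R1),
$$\rho_{t_j}(d_j)>\rho_{t_j}(d_{j+1})\ge\rho_{t_{j+1}}(d_{j+1}).$$
This is an infinite descent of ordinals, so $\Rightarrow$ is acyclic.

Number the classes so that $K_k\Rightarrow K_l$ implies $k<l$. Increase $T$ beyond all separations of pairs that are separated only finitely often. From then on, the classes satisfying $p$ form an initial segment. ∎

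### 6.2. The Reduction from Counter Machines

A two-counter machine has finitely many transitions between control states. Each transition increments a counter, decrements a positive counter, or tests a counter for zero. Call the machine *returning* if it has a non-empty run from $(s_0,0,0)$ to $(s_0,0,0)$, where $s_0$ is its initial state. This property is $\Sigma^0_1$-hard by [Min67]: on halting, let a machine empty its counters and return to an initial state that it does not otherwise enter.

We store the parities of the counters in the control state. A transition $\tau$ that changes a counter then determines the parity of the larger of the old and new values. Let $b_\tau$ be the literal $b$ if that parity is odd, and $\neg b$ otherwise. On every path of the control graph:

> **(P)** Two consecutive changes of the same counter in the same direction have opposite literals $b_\tau$.

We use a predicate $\tau$ for each transition and predicates $p_1,p_2$ for the counters. Put
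$$\mathrm{stay}(a)=(a\wedge\Box a)\vee(\bar a\wedge\Box\bar a),\qquad \mathrm{flip}(a)=a\wedge\Box\bar a.$$
Let $\chi$ be the conjunction of the following formulas, for all transitions $\tau$ and $i\in\{1,2\}$.

1. $\bigvee_\tau\forall\bigl(\tau\wedge\bigwedge_{\tau'\ne\tau}\neg\tau'\bigr)$.
2. $\tau\to\Box\bigvee\{\tau':\tau'\text{ starts where }\tau\text{ ends}\}$.
3. $\mathrm{stay}(b)$.
4. $\tau\to\bigl(\mathrm{stay}(p_i)\vee(\mathrm{flip}(a)\wedge b_\tau)\bigr)\wedge\exists(\mathrm{flip}(a)\wedge\Box\ell)$, if $\tau$ changes counter $i$. Here $a=\neg p_i$ for an increment and $a=p_i$ for a decrement.
5. $\tau\to\mathrm{stay}(p_i)$, if $\tau$ does not change counter $i$.
6. $\tau\to\neg p_i$, if $\tau$ tests counter $i$ for zero.
7. $\mathsf F\,\forall\bigl(\neg p_1\wedge\neg p_2\wedge\bigvee\{\tau:\tau\text{ starts in }s_0\}\bigr)$.

For $h\in\{1,2\}$, let $\chi_h$ be the conjunction of $\chi$ with $\mathrm{wf}_h(a)$ for all $a\in\{p_1,\neg p_1,p_2,\neg p_2\}$. Define
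$$\vartheta_1=\ell\wedge\forall\,\mu Z.\Bigl(\neg\ell\vee\bigl(\Box Z\wedge\forall(\chi_1\wedge\exists\Box\ell\wedge(\ell\vee\Box\neg\ell))\bigr)\Bigr),\qquad \vartheta_2=\mathsf G\,\forall(\ell\wedge\chi_2).$$
Then $\vartheta_1\in\mathsf L_\mu$ and $\vartheta_2\in\mathsf L_{\mu\nu}$. Neither formula contains $\Diamond$.

**Lemma 11.** *If the machine is returning, then $\vartheta_1$ and $\vartheta_2$ have linear models with constant domains.*

*Proof.* Repeat a returning run forever, and let $m\ge1$ bound its counter values.

For $\vartheta_2$, take the domain $\{1,\dots,m\}$, with every individual always alive. Individual $k$ satisfies $b$ iff $k$ is odd. It satisfies $p_i$ iff $k$ is at most the current value of counter $i$. The transition predicates follow the run.

For $\vartheta_1$, replace $k$ by copies $(k,j)$ for $j\in\mathbb N$, where $(k,j)$ is alive at time $t$ iff $t\le j$.

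In both structures $\chi$ holds everywhere. A jump from $p_i$ to $\neg p_i$ increases $k$, and a jump in the opposite direction decreases it. So each token jumps fewer than $m$ times, which gives the formulas $\mathrm{wf}_2$. In the second structure every individual dies and no $A_t$ is empty. This gives the formulas $\mathrm{wf}_1$ and the rest of $\vartheta_1$. ∎

**Lemma 12.** *If $\vartheta_1$ has a model with constant domains, or $\vartheta_2$ has any model, then the machine is returning.*

*Proof.* By Lemma 2, assume that the model is linear and the formula holds at time $0$.

For $\vartheta_1$, we show by induction that $A_0\supseteq\dots\supseteq A_t\ne\emptyset$. A member of $A_t$ has been alive since time $0$, so the fixpoint for $Z$ propagates along it to time $t$. Hence the inner universal formula holds at time $t$. This gives $\emptyset\ne A_{t+1}\subseteq A_t$, and shows that $\chi_1$ holds at all points.

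For either formula, Lemma 10 therefore applies to $p_1$ and to $p_2$. By items 1 and 2, the model describes a path $\tau_0\tau_1\dots$ of the control graph. Choose times $t_0<t_1$, beyond both thresholds from Lemma 10, at which the universal formula in item 7 holds.

Fix a counter $i$, with its classes $K_1,\dots,K_m$ and cuts $\theta_t$. Step $t$ *crosses* the indices $k$ with
$$\min(\theta_t,\theta_{t+1})<k\le\max(\theta_t,\theta_{t+1}).$$
The witness in item 4 lies in $A_t\cap A_{t+1}$, and every class meets this set. Hence, for $t\ge t_0$:

- an increment of counter $i$ strictly raises the cut, and a decrement strictly lowers it;
- in either case all crossed classes satisfy $b_{\tau_t}$;
- other transitions leave the cut unchanged;
- the cut is $0$ at $t_0$, at $t_1$, and at every zero test of counter $i$.

Divide $\{1,\dots,m\}$ into maximal intervals on which $b$ is constant. Call these *blocks* and number them from $1$. Each change of the counter crosses indices of a single block. Let $z_t$ be the number of increments minus the number of decrements of counter $i$ in $\tau_{t_0}\dots\tau_{t-1}$.

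We claim that a change between the values $z$ and $z+1$, in either direction, crosses block $z+1$. The first change starts from cut $0$, so it is an increment and crosses index $1$. For a later change there are two cases.

- It reverses the direction of the preceding change. Then it crosses an index that was just crossed. Both the block and the pair of values stay the same.
- It keeps the direction. Then it crosses the next index in that direction. By (P), this index has the opposite value of $b$, so it lies in the adjacent block. The pair of values shifts by one in the same direction.

This proves the claim, and it follows that $z_t\ge0$. If $\theta_t=0$, then either no change has occurred yet, or the last one was a decrement crossing index $1$. In both cases $z_t=0$.

Thus all decrements and zero tests are correct, and both counters are $0$ at $t_1$. So $\tau_{t_0}\dots\tau_{t_1-1}$ is a returning run. ∎

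**Theorem 13.** *Satisfiability is $\Sigma^0_1$-hard for $\mathsf L_\mu$ with constant domains, and for $\mathsf L_{\mu\nu}$ with constant or expanding domains. This holds over linear and over arbitrary structures. In all these settings the valid formulas of the full calculus are not recursively enumerable.*

*Proof.* Hardness follows from Lemmas 11 and 12. By negation, validity is $\Pi^0_1$-hard. ∎

A fixpoint can recurse through a quantifier in four ways: $\mu$ or $\nu$, through $\exists$ or $\forall$. The formulas $\vartheta_1$ and $\vartheta_2$ use only $\mu$ through $\forall$. Theorem 8 permits the other three simultaneously.

## 7. On Monodic Fragments of CTL\*

In this section $\mathtt E,\mathtt A,\mathtt X,\mathtt U,\mathtt F,\mathtt G$ are the operators of CTL\*, and $\mathtt W$ is weak until. A sentence of first-order CTL\* is *state-monodic* if temporal operators and path quantifiers apply only to formulas with at most one free variable, and first-order quantifiers apply only to state formulas [HWZ02]. Signatures are relational and have no equality. First-order fragments are defined by treating subformulas $\mathtt E\psi$ and $\mathtt A\psi$ as atoms.

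**Theorem 14.** *Satisfiability for the one-variable, monadic, two-variable and guarded fragments of state-monodic CTL\* is 3EXPTIME-complete. Satisfiability for $\mathsf L_\nu$ is 2EXPTIME-hard. Both statements hold for constant and for expanding domains.*

Formulas of $\mathsf L_\nu$ are ∀-safe, and they can be given the single priority $2$. So the second statement completes the table in the introduction.

### 7.1. The Upper Bound

Write $\mathtt A$ as $\neg\mathtt E\neg$, and process the subformulas $\mathtt E\psi$ from the inside out. At each step, the maximal state subformulas $\alpha$ of $\psi$ are first-order and have no free variable other than some fixed $x$.

1. Replace each such $\alpha$ by a fresh atom $p_\alpha(x)$, obtaining $\psi'$. Add the conjunct $\forall x(p_\alpha(x)\leftrightarrow\alpha)$ to a sentence $\gamma$.
2. Replace $\mathtt E\psi'$ by a fresh atom $p(x)$, or by $\exists x\,p(x)$ if $\mathtt E\psi$ was a sentence. Record the formula $\mathsf G\forall(p\leftrightarrow\mathtt E\psi')$.

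Name the remaining first-order sentence $\alpha$ as in step 1. Let $\vartheta$ be the conjunction of $p_\alpha$ with the recorded formulas. By Lemma 3, the input is satisfiable iff $\vartheta$ has a model respecting $\mathcal R_\gamma$.

Each $\psi'$ has a Büchi automaton of exponential size [VW94]. Represent a state $s$ by the disjunction of the formulas $a\wedge\Diamond s'$ over its transitions $(s,a,s')$. Give accepting states priority $2$ and all other nodes priority $1$. This is a graph for $\mathtt E\psi'$, and its dual represents the negation.

So $\vartheta$ has exponential size. It is ∀-safe because no quantifier lies on a closed walk. It has only linearly many predicates, so $\mathcal R_\gamma$ is computed by doubly exponentially many satisfiability tests on sentences of exponential length. Satisfiability in all four first-order fragments is in 2EXPTIME [BGG97, Grä99]. These tests and the procedure of Theorem 8 together take triply exponential time.

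### 7.2. The Lower Bounds

We use a predicate $s$ and require, in all reachable worlds,
$$(\forall s\vee\forall\neg s)\ \wedge\ \forall(s\to\mathtt{AX}s)\ \wedge\ \forall(\neg s\to\mathtt{EX}s\wedge\mathtt{EX}\neg s).$$
Worlds satisfying $\neg s$ are *main* worlds, and the root is required to be one. Write $\mathtt N\varphi$ for $\mathtt{AX}(s\vee\varphi)$. Unless stated otherwise, further requirements are imposed at all reachable main points.

**Yardsticks.** A *yardstick of length $M$* consists of some requirements and a quantifier-free state formula $z$ with two properties.

- **(Y1)** If $z$ holds at a main point $(w,d)$, and a main path of length $k$ leads from $w$ to $v$, then $z$ holds at $(v,d)$ iff $M$ divides $k$.
- **(Y2)** On any tree of the above shape, the requirements can be met over the constant domain $\mathbb Z_M$, with $z$ true at a main point $(w,d)$ iff $\mathrm{depth}(w)+d\equiv0\pmod M$.

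Let $N=2^n$. For length $N$, let predicates $a_1,\dots,a_n$ encode an *address* that increases by one modulo $N$ along main edges. This takes polynomially many implications using $\mathtt N$. Let $\mathit{first}$ and $\mathit{last}$ express the addresses $0$ and $N-1$, and take $z=\mathit{first}$.

For length $N2^N$, keep the addresses and define
$$\mathit{exit}=\neg s\wedge\mathtt Xs,\qquad \mathit{same}=\bigwedge_j\bigl(a_j\leftrightarrow\mathtt F(\mathit{exit}\wedge a_j)\bigr),$$
$$\mathtt J\varphi=\mathtt A\Bigl(\bigl(\mathit{same}\wedge\mathtt X(\neg\mathit{same}\ \mathtt U\ \mathit{exit})\bigr)\to\mathtt F(\mathit{exit}\wedge\varphi)\Bigr).$$
The premise says that the last main point of the path is the first repetition of the current address. Every main world is the last main world of some path. So $\mathtt J\varphi$ says that $\varphi$ holds at the end of every main path of length $N$.

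Take a digit predicate $b$ and a carry predicate $c$, and require
$$\mathit{first}\to c,\qquad \neg\mathit{last}\wedge b\wedge c\to\mathtt Nc,\qquad \neg\mathit{last}\wedge\neg(b\wedge c)\to\mathtt N\neg c,$$
$$(b\oplus c)\to\mathtt Jb,\qquad \neg(b\oplus c)\to\mathtt J\neg b.$$
Along a main path, each group of $N$ digits starting at address $0$ encodes a number. Successive numbers increase by one modulo $2^N$. Take
$$z=\mathit{first}\wedge\mathtt A\bigl(\neg b\ \mathtt U\ (s\vee(\mathit{last}\wedge\neg b))\bigr).$$
This says that a group starts here and encodes $0$ on all main paths. The $j$-th later group then encodes $j\bmod 2^N$ on all main paths, which proves (Y1).

For (Y2), write $(\mathrm{depth}(w)+d)\bmod N2^N$ as $hN+r$ with $r<N$. Give the point the address $r$, the $r$-th digit of $h$, and the corresponding carry.

**Encoding computations.** Let $M$ be $N$ or $N2^N$, with $n\ge2$ given in unary. Consider an alternating Turing machine that starts on the blank tape, uses fewer than $M-1$ cells, and halts on all branches. With the input built into the machine, acceptance is 2EXPTIME-hard for $M=N$ and 3EXPTIME-hard for $M=N2^N$ [CKS81].

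We assume that existential and universal steps alternate, starting with an existential one. Each configuration has a $0$-successor and a $1$-successor, and halting configurations repeat themselves.

Write configurations as words of length $M$ that begin with a separator $\#$. The initial one consists of $\#$, a head symbol $h_0$, and blanks. In a concatenation $y_0y_1\dots$ of successive configurations,
$$y_{k+M}=\mathrm{next}_o(y_{k-1},y_k,y_{k+1}),$$
where $o$ is the choice leading to the later configuration. The functions $\mathrm{next}_o$ are given by the machine, and return $\#$ exactly when their middle argument is $\#$.

Each main world carries exactly one label $(x,y,x',o,e)$, shared by all individuals. It lists the previous, current and next symbols, the choice $o$, and a bit $e$ that marks universal configurations. We require the following.

1. The formula $\exists z$ holds, and $y$ is not a rejecting head symbol.
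2. Every main successor has a label $(y,x',\cdot,o',e')$. If $x'\ne\#$, then $(o',e')=(o,e)$. If $x'=\#$, then $e'=1-e$, and for $e=1$ both values of $o'$ occur among the main successors.
3. If $z$ holds, then on every main path the next point satisfying $z$ has a label $(\cdot,y',\cdot,o',\cdot)$ with $y'=\mathrm{next}_{o'}(x,y,x')$.
4. At the root, the label is $(\cdot,\#,h_0,\cdot,0)$ and $\exists\bigl(z\wedge\mathtt{AX\,AX\,A}(\mathit{blank}\ \mathtt W\ (s\vee z))\bigr)$ holds. Here $\mathit{blank}$ says that the current symbol is blank.

The consequent of requirement 3 has the form $\mathtt{AX\,A}(\neg z\ \mathtt W\ (s\vee(z\wedge\psi)))$ with $\psi$ propositional. All requirements have polynomial size.

By (Y1), requirement 4 fixes the initial configuration, and requirements 1 and 3 enforce the successor rule between all main worlds at distance $M$. So every infinite main path spells a computation that never rejects. By requirement 2, both choices are followed at universal configurations. Hence the machine accepts if the formula is satisfiable.

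Conversely, write out an accepting computation tree symbol by symbol. Attach an infinite chain of $s$-worlds to each main world, and apply (Y2). This gives a model with constant domains.

For $M=N$, the only temporal operators used are $\mathtt{AX}$, $\mathtt{EX}$, $\mathtt{AG}$ and universal weak until, all occurring positively. The formula then translates into $\mathsf L_\nu$ with polynomial size. This proves Theorem 14. ∎

## 8. Comparison with Existing Results

### 8.1. Fixpoint Logics

The closest earlier decidability result is that of Franconi and Toman [FT11], for linear time and purely temporal recursion. Theorem 8 covers branching time and three of the four kinds of recursion through quantifiers. It does not cover past operators.

Several ingredients of its proof are established techniques. Satisfiability games with conditions on threads appear in [NW96, FLL13]. Building individuals as runs, and duplicating successors to accommodate them, belongs to the quasimodel method [WZ01, GKWZ03]. The resets adapt the breakpoint construction [MH84]. What Section 4 adds is the merging of individuals by profiles relative to a signature.

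In the undecidability proof, counters are sets of individuals, as in [DFL02, HK15]. Those reductions use equality or counting to change a counter by exactly one. Here Lemma 10 and the alternating blocks take over that task. Repeating a bounded computation until errors have ceased is an idea used for lossy counter machines [May03]. The least-fixpoint fragment is also undecidable on data words [CM14], but there each position distinguishes a single data value.

### 8.2. Branching-Time Logics

The decidability proofs of [HWZ02] use monadic second-order logic and give no elementary bound. For the description logic $\mathcal{ALC}$ with temporal concepts and temporal TBoxes, Gutiérrez-Basulto, Jung and Lutz [GJL12] obtained 2EXPTIME-completeness with CTL and a 3EXPTIME upper bound with CTL\*. We know of no earlier matching lower bound for the latter.

The formula of Section 7.2 is a temporal combination of statements $\forall\varphi$ and their negations, with $\varphi$ quantifier-free. It is therefore a temporal TBox without roles, and shows that their 3EXPTIME bound is tight. The reduction combines individuals used as yardsticks [HV89, HKK+03] with the selection of an address by a path [VS85]. The 2EXPTIME lower bound is included for completeness.

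## 9. Further Work

Theorem 13 gives $\Sigma^0_1$-hardness but does not determine the exact degree of undecidability. In particular, we do not know whether satisfiability is recursively enumerable. The exact complexity of $\mathsf L_\mu$ with expanding domains is also left open. A further question is whether ∀-safe formulas remain decidable with past operators, where threads can cross a merge in both directions.
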